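\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\HH{\mathbb{H}}\def\PP{\mathbb{P}}\def\TT{\mathbb{T}}
\def\Qb{\overline{\mathbb{Q}}}\def\SL{\mathrm{SL}}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\begin{document}

\title{The individual Lyapunov exponents of square-tiled surfaces\\ are not Galois invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Belyi map $\beta:Y\to\PP^1$ of degree $d$ defines a square-tiled surface. We determine the asymptotics of the largest Lyapunov exponents of the Kontsevich--Zorich cocycle, one by one, along the abelian covers of $Y$. When $Y=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ reduced and $\beta$ is composed with multiplication by $N$, the second exponent is $1-2\pi/(dN^2\Im\tau)+O(N^{-4})$. Thus the individual exponents, unlike their sum, detect periods. We deduce that for each $k\ge2$, the identity and complex conjugation are the only automorphisms of $\Qb$ that preserve the $k$-th exponent of all square-tiled surfaces. In particular, the algebro-geometric formula for the sum of the exponents has no analogue for a single exponent.
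\end{abstract}

\section{Introduction}

A \emph{square-tiled surface}, or origami, is a finite connected cover $O$ of the square torus, branched only over the origin. Its $\SL(2,\RR)$-orbit projects to an algebraic curve in moduli space, called a Teichm\"uller curve. Parallel transport of $H^1(O;\RR)$ along the geodesics of this curve is the \emph{Kontsevich--Zorich cocycle}. If $O$ has genus $g$, the cocycle has non-negative Lyapunov exponents
$$1=\lambda_1(O)>\lambda_2(O)\ge\dots\ge\lambda_g(O)\ge0,$$
which control the deviations of ergodic averages of linear flows. See \cite{Z,F1} for this background.

The qualitative theory of these numbers is well developed. Forni's geometric criterion \cite{F2} gives positivity, and Delecroix and Matheus \cite{DM} showed that its converse fails. Simplicity can be checked by the Galois criterion of \cite{MMY}, and Filip \cite{Fi} explained all zero exponents. Much less is known about the values. For the genus three origami of \cite{DM}, for example, one has only the estimates $\lambda_2\simeq0.5879$ and $\lambda_3\simeq0.0787$.

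The sum of the exponents does have a formula, and this formula is compatible with the Galois action. Regard $O$ as a cover of an elliptic curve defined over $\Qb$, and apply $\sigma\in\mathrm{Gal}(\Qb/\QQ)$. The result is an origami $O^\sigma$, well defined up to $\SL(2,\ZZ)$, whose Teichm\"uller curve is the conjugate of that of $O$ \cite{Mo}.

\begin{theorem}[\cite{KZ,EKZ}]\label{t:sum}
The sum $\lambda_1+\dots+\lambda_g$ is the degree of the Hodge bundle on the Teichm\"uller curve divided by the degree of the tautological line bundle. In particular it is rational, and it is the same for $O$ and $O^\sigma$.
\end{theorem}

Whether the individual exponents admit a comparable description has been asked since \cite{KZ}; see \cite[\S5.8]{Z}. They are sometimes degrees, for instance when the cocycle splits into sufficiently small pieces \cite{BM,W}. In general, degrees give lower bounds for the partial sums \cite{EKMZ}; see also \cite{YZ}. A formula in terms of degrees, Harder--Narasimhan slopes or intersection numbers would be invariant under the Galois group. Our main result excludes every such formula.

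\begin{theorem}\label{t:galois}
Let $\sigma\in\mathrm{Gal}(\Qb/\QQ)$ be neither the identity nor complex conjugation. For every $k\ge2$ and $\varepsilon>0$ there is an origami $O$ of genus at least $k$ such that
$$1-\lambda_k(O^\sigma)<\varepsilon\,\bigl(1-\lambda_2(O)\bigr).$$
In particular, taking $\varepsilon\le1$, we have $\lambda_i(O^\sigma)>\lambda_i(O)$ for all $2\le i\le k$.
\end{theorem}

Complex conjugation replaces $O$ by its mirror image and preserves the spectrum, so the two exceptions are necessary.

The proof rests on an asymptotic formula for the exponents of the origamis constructed by M\"oller \cite{Mo}. Let $\beta:Y\to\PP^1$ be a \emph{Belyi map}, that is, a connected cover branched only over $0,1,\infty$. Let $E_t$ be the curve $y^2=x(x-1)(x-t)$. The normalized fibre product of $\beta$ and $x:E_t\to\PP^1$ is a cover of $E_t$ branched only over the $2$-torsion. It is connected, being a ramified double cover of $Y$. Composing with multiplication by $2$ gives an origami $O(\beta)$ with $4\deg\beta$ squares. By construction $O(\beta)^\sigma=O(\beta^\sigma)$.

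A finite subgroup $G\subset H^1(Y;\RR/\ZZ)$ defines an unramified abelian cover of $Y$ with character group $G$. We write $\beta_G$ for its composition with $\beta$. We give $H^1(Y;\RR)$ the Hodge norm: $\|c\|^2=\frac{\sqrt{-1}}2\int_Y\eta\wedge\bar\eta$, where $\eta$ is the holomorphic form with $[\Re\eta]=c$.

\begin{theorem}\label{t:formula}
Let $\beta:Y\to\PP^1$ be a Belyi map of degree $d$, with $Y$ of positive genus. There are $\delta>0$, a ball $U$ about $0$ in $H^1(Y;\RR)$, and a real-analytic function
$$\Lambda(c)=1-\frac{2\pi}{d}\,\|c\|^2+O(\|c\|^4)\qquad(c\in U)$$
with the following property. For every finite $G$, the exponents of $O(\beta_G)$ that exceed $1-\delta$ are, with multiplicity, those numbers $\Lambda(c)$, with $c\in U$ representing an element of $G$, that exceed $1-\delta$.
\end{theorem}

Suppose that $Y=\CC/(\ZZ+\tau\ZZ)$, with $\tau$ in the standard fundamental domain. List the numbers $|m+n\tau|^2/\Im\tau$, for $(m,n)\in\ZZ^2$, as $0=\mu_1<\mu_2\le\cdots$. Then $\mu_2=1/\Im\tau$, and the $4\pi^2\mu_k$ are the Laplace eigenvalues of the flat torus $Y$ of area one. Put $O_N=O(\beta\circ[N])$, where $[N]$ is multiplication by $N$.

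\begin{corollary}\label{c:torus}
For each fixed $k$, as $N\to\infty$,
$$\lambda_k(O_N)=1-\frac{2\pi\mu_k}{dN^2}+O(N^{-4}).$$
\end{corollary}

The factor $\pi$ also constrains the arithmetic of the exponents.

\begin{corollary}\label{c:denominators}
Take $\tau=2\sqrt{-1}$, and let $A,\varepsilon>0$. The number of $N\le B$ for which $\lambda_2(O_N)$ is a rational number with denominator at most $N^A$ is $O(B^\varepsilon)$.
\end{corollary}

\begin{remark}
The curves with $\tau=\sqrt{-5}$ and $\tau=(1+\sqrt{-5})/2$ are Galois conjugate. They give conjugate origamis whose gaps $1-\lambda_2$ have ratio tending to $2$. We do not prove that any particular exponent is irrational, and our results do not concern the Masur--Veech measures.
\end{remark}

Several ingredients of the proof are borrowed. Twisted cocycles were studied by Bufetov and Solomyak \cite{BS} and by Forni \cite{F3}. The analytic perturbation of a top exponent by means of an invariant cone goes back to Ruelle \cite{R}. As in the perturbation of the Laplacian by a character \cite{PS}, the second derivative is a variance. Here it is a temporal variance in the sense of \cite{DS}, which we convert into an asymptotic variance of holomorphic functions, as studied in \cite{McM}. The constant is then obtained by counting torsion points on the Legendre family, in the manner of \cite{CDMZ}.

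\section{Proof of the formula for $O(\beta_G)$}

We fix $\beta$. The letter $C$ denotes constants that depend only on $\beta$, and $e(x)=\exp(2\pi\sqrt{-1}\,x)$.

We begin by describing the Teichm\"uller disc. For $z\in\HH$, identify $q=(q_1,q_2)\in\TT=\RR^2/\ZZ^2$ with $q_1+q_2z\in\CC/(\ZZ+z\ZZ)$, and put
$$x_z(q)=\frac{\wp(q)-\wp(z/2)}{\wp((1+z)/2)-\wp(z/2)},\qquad t(z)=x_z(\tfrac12,0).$$
Then $x_z$ is the $x$-coordinate of $E_{t(z)}$, and $t$ identifies $\HH/\Gamma(2)$ with $\CC\setminus\{0,1\}$. Pull $\beta$ back by $(q,z)\mapsto x_z(q)$. Since $\HH$ is contractible, we obtain a single branched cover $X\to\TT$, which is $O(\beta)$, together with maps $f_z:X\to Y$. Let $X_z$ denote $X$ with the flat structure of parameter $z$, scaled so that each square has area one. The map $f_z$ is holomorphic on $X_z$, and $z\mapsto f_z(p)$ is holomorphic for each $p\in X$. Up to isomorphism, $(X_z,f_z)$ depends only on $z$ modulo $\Gamma(2)$.

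We use the metric $|dz|/(2\Im z)$ on $\HH$ and the base point $z_0=\sqrt{-1}$. Contracting the direction of slope $\theta$ in $X_{z_0}$ by $e^{-T}$, and expanding the orthogonal direction by $e^T$, leads to a point $z(\theta,T)$ at distance $T$ from $z_0$. Brackets $\langle\cdot\rangle$ denote the average over the angle of this direction, and $dp$ is the flat probability measure on $X$.

Let $c=[\Re\eta]\in H^1(Y;\RR)$. Put $\alpha_z=f_z^*\Re\eta$. Let $F_p(z)$ be the integral of $\eta$ along the image under $z'\mapsto f_{z'}(p)$ of a path from $z_0$ to $z$. The function $F_p$ is holomorphic, and $u(p,z)=\Re F_p(z)$ satisfies
\begin{equation}\label{e:u}
\alpha_z-\alpha_{z_0}=d_pu(\cdot,z).
\end{equation}
We set $V(\theta,T)=\int_Xu(p,z(\theta,T))^2\,dp$.

\begin{lemma}\label{l:geometry}
\begin{enumerate}
\item[(a)] The map $f_z$ is onto on fundamental groups. It sends each closed straight line avoiding the vertices to a null-homotopic loop.
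\item[(b)] The function $u(\cdot,z)$ has mean zero. If $p$ is not a vertex, then $|F_p'|\le C\|c\|$, where the derivative is measured in the hyperbolic metric.
\item[(c)] As $T\to\infty$, $\langle V^2\rangle=O(T^2)$ and $\langle V\rangle/T\to\|c\|^2/(\pi d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first claim holds because $f_z$ is a ramified double cover. A closed straight line projects to a multiple of a simple loop in $\PP^1$ that separates $0,1,\infty,t(z)$ into two pairs. Once $t(z)$ is forgotten, this loop surrounds a single puncture. So the image of the line in $Y^\circ=Y\setminus\beta^{-1}\{0,1,\infty\}$ is homotopic to a loop around a puncture, and it is null-homotopic in $Y$.

(b) The trace of $\eta$ under $\beta$ is a holomorphic form on $\PP^1$, so it vanishes. Hence the sum of $F_p$ over a fibre of $X\to\TT$ is zero. The form $\eta$ is bounded in the hyperbolic metric of $Y^\circ$, and $z\mapsto f_z(p)$ takes values in $Y^\circ$. The Schwarz lemma gives the bound.

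(c) The function $h(z)=\int_X|F_p'(z)|^2dp$ is bounded, continuous and $\Gamma(2)$-invariant. We first compute its mean $\bar h$ over a fundamental domain $\mathcal F$, which has area $\pi/2$. Let $\nu$ be the image under $\beta$ of the measure $\frac{\sqrt{-1}}2\eta\wedge\bar\eta$. It has mass $\|c\|^2$. Approximate the integral over $\TT$ by the average over the nonzero $N$-torsion points, with $N$ odd. By (b) and dominated convergence,
$$\frac\pi2\,\bar h=\frac1d\lim_{N}\frac1{N^2}\int_{\PP^1}\#\bigl\{(q,z)\in(\TT[N]\setminus0)\times\mathcal F:\ x_z(q)=x\bigr\}\,d\nu(x).$$
For generic $x$, the number under the integral is twice the degree in $t$ of the division polynomial
$$\psi_N(x,t)=N\prod_{\pm q\in\TT[N]\setminus 0}(x-x_z(q))\in\ZZ[x,t].$$
Choose $|q_2|<1/2$. The Fourier expansion of $\wp$ gives $|x_z(q)|\asymp|t(z)|^{1-2|q_2|}$ as $\Im z\to\infty$. The degree is therefore $\sum_{\pm q}(1-2|q_2|)=(N^2-1)/4$. We obtain $\bar h=\|c\|^2/(\pi d)$.

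Since $\Delta(u^2)=2|F_p'|^2$, Green's formula gives
$$\frac{d}{dT}\Bigl(\sinh 2T\,\frac{d}{dT}\langle V\rangle\Bigr)=2\sinh2T\,\langle h(z(\theta,T))\rangle .$$
Large circles equidistribute in $\HH/\Gamma(2)$ \cite{EM}. Hence $\frac d{dT}\langle V\rangle\to\bar h$, and $\langle V\rangle/T\to\bar h$. The same formula, applied to $u^4$ with $\Delta(u^4)=12u^2|F_p'|^2\le C\|c\|^2u^2$, gives $\langle\int u^4dp\rangle=O(T^2)$. This bounds $\langle V^2\rangle$.
\end{proof}

The cohomology of $O(\beta_G)$ is the direct sum, over $c\in G$, of the twisted cohomology groups $H^1(X;\chi_c)$, where $\chi_c=e(f_z^*c)$. We now write the cocycle on such a summand as a product of matrices. We treat irrational slopes $\theta=[0;a_1,a_2,\dots]$ in $(0,1)$. The other three sectors of directions are handled in the same way, after relabelling the sides of the squares.

Let $\Omega$ be the set of the $n=4d$ squares. The free group $\langle a,b\rangle$ acts on $\Omega$ on the right: $a$ moves to the right and $b$ moves up. Let $v_j$ be the lower left corner of the square $j$. A word $w$ determines a path $(j,w)$ from $v_j$ to $v_{jw}$ along the sides of the squares. Let $c(j,w)$ be the integral of $\alpha_{z_0}$ along this path. Put
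$$w_{-1}=b,\quad w_0=a,\quad w_{k+1}=w_k^{a_{k+1}}w_{k-1},\qquad L_k=|w_k|,\quad T_k=\log L_k,\quad z_k=z(\theta,T_k).$$
Each pair $(w_k,w_{k-1})$ is a basis of the free group. For $k\ge0$, the word $w_k$ is a prefix of the cutting sequence of the ray $\gamma_j$ of slope $\theta$ that leaves $v_j$ through the square $j$ \cite[Ch.~2]{Lo}. Its abelianization is $(Q_k,P_k)$, where $P_k/Q_k$ is the $k$-th convergent of $\theta$. Also $\delta_k=|Q_k\theta-P_k|\le2/L_{k+1}$.

It follows that $(j,w_k)$ is homotopic in $X$ to a piece of $\gamma_j$ of length $O(L_k)$, followed by a segment inside one square whose extent transverse to $\theta$ is at most $\delta_k$. Thus $(j,w_k)$ and $(j,w_{k-1})$ have representatives of bounded length in $X_{z_k}$. In particular $z_k$ stays in a fixed compact set modulo $\Gamma(2)$. By compactness,
\begin{equation}\label{e:bounded}
\Bigl|\int_\gamma\alpha_{z_k}\Bigr|\le C\|c\|\quad\text{for every path $\gamma$ of bounded length in }X_{z_k}.
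\end{equation}
Fix $j_0\in\Omega$ and put $g_k(j)=u(v_j,z_k)-u(v_{j_0},z_k)$, so that $g_0=0$. By \eqref{e:u}, the integral of $\alpha_{z_k}$ along $(j,w)$ is
$$c_k(j,w)=c(j,w)+g_k(jw)-g_k(j).$$

Consider the functions $\xi$ on $\Omega\times\langle a,b\rangle$ that satisfy
$$\xi(j,ww')=\xi(j,w)+e(c(j,w))\,\xi(jw,w').$$
They form a space of dimension $2n$, with coordinates
$$\xi_k(j,w)=e(-g_k(j))\,\xi(j,w)/|w|,\qquad j\in\Omega,\ w\in\{w_k,w_{k-1}\}.$$
Define $M_k(c)$ by $\xi_{k+1}=M_k(c)\xi_k$. The row $(j,w_{k+1})$ has one term for each block of $w_k^{a_{k+1}}w_{k-1}$. The block that follows the prefix $w_k^m$ contributes its relative length times $e(\varphi)$, where
\begin{equation}\label{e:phase}
\varphi=c_k(j,w_k^m)+g_k(j)-g_{k+1}(j).
\end{equation}
The row $(j,w_k)$ has a single term, of weight one, with $m=0$. The matrix $M_k(0)$ is stochastic. The phases $\varphi$ are linear in $c$, so $M_k(c)$ extends holomorphically to complex $c$.

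The space of the functions $\xi$ contains $H^1(X;\chi_c)$ as a subquotient: impose vanishing on the loops around the vertices, and divide by coboundaries. The other two graded pieces carry flat unitary norms, so they contribute only zero exponents. For almost every $\theta$, the ratio $T_k/k$ tends to a positive constant and $T_{k+1}-T_k=O(\log k)$. Moreover almost every direction is Oseledets generic for every origami; see for instance \cite{CE}. So for rational $c$ and almost every $\theta$, the exponents of $M_{k-1}(c)\cdots M_0(c)$ in the time $T_k$ are the numbers $\lambda-1$, where $\lambda$ runs over the exponents of $H^1(X;\chi_c)$, together with some copies of $-1$. The shift by $1$ comes from the division by $|w|$.

The next two lemmas are uniform in the partial quotients $a_k$.

\begin{lemma}\label{l:phases}
If $jw_k^s=j$, then $c(j,w_k^s)=0$. The phases \eqref{e:phase} satisfy $|\varphi|\le C\|c\|$.
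\end{lemma}

\begin{proof}
Since $w_k$ belongs to a basis, the loop $(j,w_k^s)$ is homotopic in $X$ to a closed straight line. Lemma~\ref{l:geometry}(a) gives the first claim. So $m\mapsto c_k(j,w_k^m)$ is periodic, with period at most $n$. By \eqref{e:bounded} it is bounded by $C\|c\|$, and hence so is $c_k(j,w_{k+1})$.

Let $D=g_{k+1}-g_k$. For $w\in\{w_{k+1},w_k\}$ we have
$$|D(jw)-D(j)|=|c_{k+1}(j,w)-c_k(j,w)|\le C\|c\|.$$
These two words generate a transitive action on $\Omega$, and $D(j_0)=0$. Therefore $|D|\le C\|c\|$.
\end{proof}

All matrix norms below are $\ell^\infty$ operator norms.

\begin{lemma}\label{l:spreading}
Let $r=5n+1$ and $\Pi_k(c)=M_{k+r-1}(c)\cdots M_k(c)$.
\begin{enumerate}
\item[(a)] The matrix $\Pi_k(0)$ has a column all of whose entries are at least $(3n)^{-r}$.
\item[(b)] Let $\mathcal K\subset H^1(Y;\RR)$ be compact and disjoint from $H^1(Y;\ZZ)$. There is $\rho<1$ such that $\|\Pi_k(c)\|\le\rho$ for all $c\in\mathcal K$ and all $\theta,k$.
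\end{enumerate}
\end{lemma}

This combinatorial lemma is proved in Appendix~\ref{a:spreading}. Part (a) allows us to perturb the top exponent.

\begin{proposition}\label{p:analytic}
There are $\delta>0$, a ball $U$, and an even real-analytic function $\Lambda$ on $U$ with $\Lambda(0)=1$, such that the following hold. For rational $c\in U$, the top exponent of $H^1(X;\chi_c)$ is $\Lambda(c)$, and the others are at most $1-\delta$. If $\Lambda(c)=1-2\pi^2S(c)+O(\|c\|^4)$ with $S$ quadratic, then $V(\theta,T)/T\to S(c)$ for each $c$ and almost every $\theta$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:spreading}(a), each $\Pi_k(0)$ contracts the oscillation of a vector by a fixed factor. So there is $R$ such that every product of $R$ consecutive matrices $M_k(0)$ lies within $1/200$ of a stochastic matrix with equal rows. By Lemma~\ref{l:phases}, the same holds for the $M_k(c)$, with $1/100$ in place of $1/200$, when $c$ lies in a fixed complex ball $\mathcal B$ about $0$. Call such a product $P$. Two rows of $P$ differ by at most $1/50$ in $\ell^1$, so $\|\wedge^2P\|\le1/2$. Hence, for some $\delta>0$ and all rational $c\in\mathcal B$, the second exponent of the matrix product is at most $-\delta$.

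Let $\mathbf 1$ be the vector with all coordinates $1$. Put $K=mR$ and
$$\xi^{(m)}(c)=M_{K-1}(c)\cdots M_0(c)\,\mathbf 1,$$
and let $Z_m(c)$ be its coordinate $(j_0,w_K)$. We claim that on $\mathcal B$
\begin{equation}\label{e:cone}
\|\xi^{(m)}/Z_m-\mathbf 1\|_\infty\le\tfrac14,\qquad|Z_{m+1}/Z_m-1|\le\tfrac13 .
\end{equation}
Indeed, suppose that the first inequality holds for $m$. Then all coordinates of $P\xi^{(m)}/Z_m$ lie within $1/80$ of one complex number, which lies within $1/4$ of $1$. This gives the second inequality for $m$ and the first for $m+1$.

Since $L_{k+2}\ge2L_k$, the functions $\ell_m=(\log Z_m)/T_K$ are holomorphic and uniformly bounded on $\mathcal B$. They vanish at $0$. So on a small real ball $U$ we have $|\ell_m|<\delta/2$. For rational $c\in U$ and almost every $\theta$, the growth rate $\lim\Re\ell_m(c)$ of the vector $\mathbf 1$ exists and is one of the exponents. It exceeds $-\delta$, so it is the top exponent.

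Fix $\theta$ generic for all rational $c$. By Montel's theorem, $1+\Re\ell_m$ converges on $U$, with all its derivatives, to a real-analytic function $\Lambda$. This function equals the top exponent of $H^1(X;\chi_c)$ at rational points, so it does not depend on $\theta$. It is even because $\chi_{-c}=\overline{\chi_c}$.

It remains to compare $S$ with $V$. Fix a real $c$; the error terms may now depend on $c$. For $w\in\{w_K,w_{K-1}\}$, let $W_{j,w}$ be the random variable $c(j,w')-g_K(j)$, where $w'$ is a uniformly chosen prefix of $w$ with $0\le|w'|<|w|$. Expanding the product of matrices shows that the coordinate $(j,w)$ of $\xi^{(m)}(sc)$ is the expectation of $e(sW_{j,w})$. Taking two derivatives in $s$ gives
\begin{equation}\label{e:var}
\operatorname{Var}(W_{j_0,w_K})/T_K\longrightarrow S(c).
\end{equation}
By \eqref{e:cone}, the logarithm of the ratio of two coordinates is bounded on $\mathcal B$. By Cauchy's estimates, the means of the variables $W_{j,w}$ differ from one another by $O(1)$, and so do their variances.

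We next use the two towers of the rotation by $\theta$. They tile the square torus by two parallelograms, with no vertex in their interiors. Each has one side on the ray of slope $\theta$ from the origin, starting at the origin. The first has horizontal extent $Q_K$ and a vertical side of length $\delta_{K-1}$. The second has horizontal extent $Q_{K-1}$ and a vertical side of length $\delta_K$. Their lifts tile $X$ by parallelograms $R_{j,w}$, where $R_{j,w}$ has one side on $\gamma_j$. These have bounded size in $X_{z_K}$.

Let $p\in R_{j,w}$. Join $v_j$ to $p$ by following $\gamma_j$ and then a vertical segment. Along this path the integral of $\alpha_{z_K}$ is $O(1)$, by \eqref{e:bounded}. The integral of $\alpha_{z_0}$ is $c(j,w')+O(1)$, where $w'$ is the prefix read along $\gamma_j$. If $p$ is uniform in $R_{j,w}$, then $|w'|$ is within $O(1)$ of a uniform integer in $[0,|w|)$. By \eqref{e:u}, there is therefore a coupling in which
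$$u(p,z_K)=u(v_{j_0},z_K)-W_{j,w}+O(1).$$
The mixture of the variables $W_{j,w}$ has variance $\operatorname{Var}(W_{j_0,w_K})+O(1)$, and $u(\cdot,z_K)$ has mean zero. So \eqref{e:var} gives $V(\theta,T_K)/T_K\to S(c)$.

Finally, $\sqrt V$ is Lipschitz in $T$ by Lemma~\ref{l:geometry}(b), and the gaps between successive times $T_K$ are $O(\log K)$. The convergence therefore holds along all $T\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
By Lemma~\ref{l:geometry}(c), the functions $V/T$ of the direction are uniformly integrable, and their averages tend to $\|c\|^2/(\pi d)$. By Proposition~\ref{p:analytic}, they converge almost everywhere to $S(c)$. Hence $S(c)=\|c\|^2/(\pi d)$, which is the stated expansion of $\Lambda$.

Shrink the open ball $U$ so that it embeds in $H^1(Y;\RR/\ZZ)$. The complement of its image is represented by a compact set $\mathcal K$ as in Lemma~\ref{l:spreading}(b). After decreasing $\delta$, all exponents of $H^1(X;\chi_c)$ are at most $1-\delta$ for rational $c\in\mathcal K$. The theorem follows by summing over $c\in G$.
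\end{proof}

\section{Proof of the results on Galois conjugates and denominators}

\begin{proof}[Proof of Corollary~\ref{c:torus}]
The map $\beta\circ[N]$ is $\beta_G$ for the group $G$ of $N$-torsion points. The squared Hodge norms of the elements of $H^1(Y;\ZZ)$ are the numbers $\mu_k$. We may assume that $\Lambda(c)\le1-\pi\|c\|^2/d$ on $U$. Then, for fixed $k$, the $k$ largest values $\Lambda(c/N)$ come from a bounded set of integral classes $c$. Now apply Theorem~\ref{t:formula}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:galois}]
There is $x\in\Qb$ with $|x|<1$ and $|\sigma(x)|>1$. Otherwise $|x|<1/m$ would imply $|\sigma(x)|\le1/m$ for every integer $m\ge1$. Then $\sigma$ would extend to a continuous automorphism of $\CC$, so it would be the identity or complex conjugation.

Let $Y$ be the elliptic curve with $j$-invariant $x^m$. Let $\tau$ and $\tau'$ be the reduced periods of $Y$ and $Y^\sigma$. As $m\to\infty$, the number $\Im\tau$ stays bounded and $\Im\tau'\to\infty$. Choose $m$ with $k^2\Im\tau<\varepsilon\Im\tau'$.

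By Belyi's theorem \cite{B}, there is a Belyi map $\beta$ on $Y$. Its conjugate $\beta^\sigma$ has the same degree, and $O_N^\sigma=O(\beta^\sigma\circ[N])$. The genus of $O_N$ tends to infinity with $N$. Since $\mu_k(\tau')\le k^2/\Im\tau'$, Corollary~\ref{c:torus} gives
$$\lim_{N\to\infty}\frac{1-\lambda_k(O_N^\sigma)}{1-\lambda_2(O_N)}=\frac{\mu_k(\tau')}{\mu_2(\tau)}\le\frac{k^2\,\Im\tau}{\Im\tau'}<\varepsilon .$$
We take $O=O_N$ with $N$ large.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:denominators}]
The shortest nonzero integral classes are $\pm c_0$, with $\|c_0\|^2=1/2$. So for large $N$ we have $\lambda_2(O_N)=\phi(1/N)$, where
$$\phi(s)=\Lambda(sc_0)=1-\pi s^2/d+\cdots$$
is analytic near $0$. If $\phi$ is not algebraic, Pila's theorem \cite{P} applies: for every $\varepsilon'>0$, the graph of a transcendental analytic function on a compact interval has $O(H^{\varepsilon'})$ rational points of height at most $H$. Taking $H=B^{\max(A,1)}$ gives the claim.

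If $\phi$ is algebraic, its graph has only finitely many rational points. Otherwise the irreducible curve containing it would be defined over $\QQ$. The Taylor coefficients of $\phi$ would then be algebraic, contradicting the transcendence of $\pi$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{l:spreading}}\label{a:spreading}

Let $\widehat\Omega=\Omega\times H_1(Y;\RR)$, and regard the second factor as the space of linear forms in $c$. The free group acts on $\widehat\Omega$ by
$$(j,\varphi)\cdot w=\bigl(jw,\ \varphi+[c\mapsto c(j,w)]\bigr).$$
By Lemma~\ref{l:phases}, every point has period at most $n$ under each $w_m$.

Consider a row $(j,w_K)$ of $\Pi_k$, where $K$ is $k+r$ or $k+r-1$, and put $x=(j,0)$. For $k\le m\le K$, the recursion cuts $w_K$ into blocks $w_m$ and $w_{m-1}$. We say that a block \emph{starts at} $xw'$ if $w'$ is the prefix preceding it. Let $\omega_m(y)$ be the total length of the $w_m$-blocks that start at $y$, divided by $L_K$. Up to a factor of modulus one, the entry of $\Pi_k(c)$ in our row and in the column $(j',w_k)$ is
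\begin{equation}\label{e:entry}
\sum_\varphi\omega_k(j',\varphi)\,e(\varphi(c)).
\end{equation}
This factor equals $1$ when $c=0$.

We have three inequalities:
\begin{align*}
\omega_m(y)&\ge\omega_{m+1}(y)/3n&&\text{always},\\
\omega_m(yw_m)&\ge\omega_{m+1}(y)/3n&&\text{if }a_{m+1}\ge2,\\
\omega_{m-1}(yw_m)&\ge\omega_{m+1}(y)/3&&\text{if }a_{m+1}=a_m=1.
\end{align*}
For the first two, consider a $w_{m+1}$-block starting at $y$. By periodicity, at least $a_{m+1}/n$ of its $w_m$-blocks start at $y$, and at least $(a_{m+1}-1)/n$ start at $yw_m$. Each has relative length at least $1/(a_{m+1}+1)$. For the third, $w_{m+1}=w_mw_{m-1}$ and $L_{m+1}\le3L_{m-1}$.

Starting from $S_K=\{x\}$, let $S_m$ be the set of points obtained at level $m$ by these three rules. Then $S_{m+1}\subset S_m$, these sets are finite, and $\omega_m\ge(3n)^{m-K}$ on $S_m$.

Call $m$ \emph{exceptional} if $a_{m+1}=1$ and $a_m\ge2$. If $m$ is not exceptional, then $S_{m+1}w_m\subset S_{m-1}$. If $m$ is exceptional, then $m\pm1$ are not, and $w_{m+1}=w_mw_{m-1}$ shows that $w_{m+1}$ and $w_{m-1}$ generate the free group. Hence, for any four consecutive indices $m+1,m,m-1,m-2$, the words with non-exceptional indices generate the free group.

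Fix a real class $c$. Let $\bar S_m$ be the image of $S_m$ in $\Omega\times\RR/\ZZ$ under evaluation at $c$. Suppose that $\bar S_{m+2}=\bar S_{m-3}$. Then this finite set is preserved by a generating family, so it is the whole orbit of the image of $x$. Thus the sets grow every five steps until they fill this orbit. Since $K-k\ge5n$, either $\bar S_k$ is the whole orbit or it has more than $n$ points.

For $c=0$ we get $\bar S_k=\Omega\times\{0\}$. By \eqref{e:entry}, this proves (a).

Now let $c\notin H^1(Y;\ZZ)$. By Lemma~\ref{l:geometry}(a), the orbit has more than $n$ points. So $S_k$ contains two points $(j',\varphi)$ and $(j',\varphi')$ for which $\psi=\varphi-\varphi'$ satisfies $\psi(c)\notin\ZZ$. The form $\psi$ is the class of a closed loop in $Y$. It is also a difference of two sums of $r$ phases \eqref{e:phase}, so it is bounded by Lemma~\ref{l:phases}. Hence $\psi$ belongs to a finite subset $\Psi$ of $H_1(Y;\ZZ)$ that is independent of $\theta$, $k$ and the row.

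By \eqref{e:entry}, for every real $c'$ the $\ell^1$ norm of our row of $\Pi_k(c')$ is at most
$$1-(3n)^{-r}\bigl(2-|1+e(\psi(c'))|\bigr).$$
Since $\Psi$ is finite and $\psi(c)\notin\ZZ$, this is bounded away from $1$ for $c'$ in a neighbourhood of $c$, uniformly in $\theta$, $k$ and the row. Covering $\mathcal K$ by finitely many such neighbourhoods proves (b). \qed

\end{document}
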